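\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\less}{\lessapprox}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[A short proof of a weighted decoupling estimate]{A short proof of weighted decoupling with lower-dimensional frequency localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's weighted $L^2$ estimate for functions with concentrated frequencies, which contains the fractal $L^2$ restriction estimate of Du and Zhang. The only theorem we quote is $\ell^2$ decoupling for the paraboloid. The planes that separate broad from narrow directions are chosen in advance from the weight, by an elementary convexity argument. As a result, the proof needs no refined decoupling, multilinear estimates, wave packet decompositions or pigeonholing.
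\end{abstract}

\maketitle

\section{Introduction}
Fix a compact $C^2$ hypersurface $S\subset\R^d$ with positive definite second fundamental form; the sphere and the truncated paraboloid are the model cases. Suppose that $\widehat f$ is supported near a part of $S$ whose normals lie close to an $m$-dimensional subspace. Kim \cite{Kim} estimated how much of the $L^2$ mass of $f$ can lie on a set $Y$, in terms of the density of $Y$ at various scales. The purpose of this note is to give a simpler proof of his theorem.

We begin with the terminology. Cover the $R^{-1}$-neighborhood of $S$ by the usual $R^{-1/2}\times\cdots\times R^{-1/2}\times R^{-1}$ blocks. A wave packet $f_T$ has Fourier support in a fixed dilate of one block, and is adapted to a dual tube $T$ whose direction $v(T)$ is normal to that block. In the language of \cite{DORZ}, a sum $f=\sum_{T\in\W}f_T$ has \emph{$(R^{-1/2},m)$-concentrated frequencies} when all the directions $v(T)$ make an angle at most $R^{-1/2}$ with a single $m$-dimensional subspace $V$.

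Write $B_\rho$ for a cube of side $\rho$, and set
\[
\gamma_{\alpha,R^{1/2}}(Y)=\sup_{1\le\rho\le R^{1/2}}\sup_{B_\rho}\frac{|Y\cap B_\rho|}{\rho^\alpha},\qquad
\overline{\gamma_{\beta,R}}(Y)=\sup_{R^{1/2}\le\rho\le R}\sup_{B_\rho}\frac{|Y\cap B_\rho|}{\rho^\beta},
\]
\[
\cA_{d,m,\alpha,\beta}(R,Y)=\gamma_{\alpha,R^{1/2}}(Y)\,\overline{\gamma_{\beta,R}}(Y)\,R^{\beta-\frac{m(d+1)}2}\sup_{B_{R^{1/2}}}|Y\cap B_{R^{1/2}}|^{m-1}.
\]
As usual, $A\less B$ means that $A\le C_\eps R^\eps B$ for each $\eps>0$.

\begin{theorem}[{\cite[Theorem 1.1]{Kim}}]\label{thm:main}
Assume that $2\le m\le d$, $0\le\alpha,\beta\le d$ and $\beta\ge\alpha+m-d$. If $f=\sum_{T\in\W}f_T$ has $(R^{-1/2},m)$-concentrated frequencies and $Y\subset B_R$ is a union of unit cubes, then
\[
\|f\|_{L^2(Y)}\less \cA_{d,m,\alpha,\beta}(R,Y)^{\frac1{m(m+1)}}\|f\|_{L^2}.
\]
\end{theorem}

The hypothesis on $f$ will be used only through the Fourier support. Let $G$ be the Gauss map of $S$, and extend $S$ slightly if it has a boundary. Since $G$ is Lipschitz, there is a constant $C_0$ such that
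\begin{equation}\label{eqn:support}
\operatorname{supp}\widehat f\subset N_{C_0R^{-1}}\big(\{\zeta\in S:\angle(G(\zeta),V)\le C_0R^{-1/2}\}\big),
\end{equation}
where $N_r$ denotes the $r$-neighborhood. Our proof gives the estimate in a form that does not mention $\alpha$ or $\beta$. Define
\[
\delta(\rho)=\sup_{B_\rho}\frac{|Y\cap B_\rho|}{\rho^d},\qquad
\cD=\sup_{1\le L\le R^{1/2}}\Big(\frac R{L^2}\Big)^{\frac{d-m}2}\delta(L)\,\delta(R/L)\,\delta(R^{1/2})^{m-1}.
\]

\begin{theorem}\label{thm:density}
Let $2\le m\le d$. If $f\in L^2(\R^d)$ satisfies \eqref{eqn:support} for an $m$-dimensional subspace $V$, and $Y$ is a union of unit cubes, then
\[
\|f\|_{L^2(Y)}\less\cD^{\frac1{m(m+1)}}\|f\|_{L^2}.
\]
\end{theorem}

Theorem \ref{thm:main} follows at once. For $1\le L\le R^{1/2}$ we have $\delta(L)\le\gamma_{\alpha,R^{1/2}}(Y)L^{\alpha-d}$ and $\delta(R/L)\le\overline{\gamma_{\beta,R}}(Y)(R/L)^{\beta-d}$. Hence
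\[
\cD\le\sup_{1\le L\le R^{1/2}}L^{\alpha+m-d-\beta}\,\cA_{d,m,\alpha,\beta}(R,Y)=\cA_{d,m,\alpha,\beta}(R,Y).
\]

The case $m=d$ of Theorem \ref{thm:main} sharpens the estimate of Du and Zhang \cite[Theorem 1.6]{DZ}, from which they deduced the sharp $L^2$ bound for the Schr\"odinger maximal function. Both \cite{DZ} and \cite{Kim} use the broad--narrow method of Bourgain and Guth \cite{BG}, sorting cubes according to which pieces of $f$ are large on them. In \cite{Kim}, the broad cubes are treated by a multilinear estimate, derived from refined decoupling \cite{GIOW,DORZ} and the multilinear Kakeya inequality \cite{BCT}. The narrow cubes are treated by a second wave packet decomposition, refined decoupling in dimension $m-1$, and an induction on a strengthened form of the theorem. Both cases involve pigeonholing.

We keep from \cite{DZ,Kim} the principle that one should decouple in dimension $m-1$ while the frequencies are narrow, and in dimension $m$ once they are broad. Two changes shorten the argument. First, broad and narrow are defined by the weight, without looking at the size of $f$. We attach a plane to each cell so that every tube crosses the planes transversally on only a small part of the weight. A broad cap can then be estimated by itself, and no multilinear expression arises. Second, we integrate squares of local $L^p$ norms against a weight. One step of decoupling, followed by H\"older's inequality, then replaces the weight by an average of itself. This step serves in both cases and produces no error terms.

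Both ingredients have precedents. Iterating decoupling together with H\"older's inequality is the mechanism behind refined Strichartz and refined decoupling estimates \cite{DGL,GIOW}, and Proposition \ref{prop:tubes} is a version of weighted estimates in \cite{CIW,CLPY} and \cite[Theorem 3.2]{Kim}. Lemma \ref{lem:planes}, which supplies the planes, is a dual form of a multilinear Kakeya inequality, modeled on Guth's cylinder and planiness estimates \cite{Guth10}. In place of his polynomial we use the convex potential of an optimal transport map \cite{Brenier}, constructed as in \cite{AHA}. Testing against the Hessian of such a potential is an idea found in Serre's work on compensated integrability \cite{Serre}. Far more general Kakeya inequalities have recently been proved by optimal transport; see \cite{KBL} and the independent work of Brazitikos and Carbery discussed there. We therefore claim no novelty for Lemma \ref{lem:planes} itself, but we prove it in full.

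Section \ref{sec:dec} contains the decoupling step, Section \ref{sec:planes} the choice of planes, and Section \ref{sec:proof} the proof of Theorem \ref{thm:density}.

From now on we fix $\eps>0$ and an integer $K$ that is large in terms of $d$ and $\eps$ and \emph{independent of $R$}. Constants in $\les$ and $O(\cdot)$ depend only on $d$ and $\eps$. Those in $\les_K$ and $O_K(\cdot)$ may also depend on $K$, $S$ and $C_0$. We put $U=[-\frac12,\frac12)^d$ and $p_k=\frac{2(k+1)}{k-1}$, with $p_1=\infty$. Vectors in $\R^{d-1}$ are split as $u=(u',u'')\in\R^{m-1}\times\R^{d-m}$.

\section{Weighted decoupling estimates}\label{sec:dec}
We use the theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD} in the following standard form.

\begin{theorem}[$\ell^2$ decoupling]\label{thm:BD}
Let $k\ge2$ and $C\ge1$. Consider points $\eta_i\in\R^{k-1}$ with $|\eta_i|\le C$, at most $C$ of which lie in any ball of radius $K^{-1}$. If $g_i\in L^{p_k}(\R^k)$ has Fourier support in
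$\{(\eta,s):|\eta-\eta_i|\le CK^{-1},\ |s+\frac12|\eta|^2|\le CK^{-2}\}$, then
\[
\Big\|\sum_ig_i\Big\|_{L^{p_k}}^2\le C'K^\eps\sum_i\|g_i\|_{L^{p_k}}^2,
\]
where $C'$ depends only on $k$, $C$ and $\eps$.
\end{theorem}

\subsection{Normalization}
Theorem \ref{thm:density} is trivial when $Y$ is empty or $R\les_K1$. For large $R$, we claim that it suffices to treat a measurable set $Y$ in the following situation. We have $R=K^{2J}$ for an integer $J\ge1$, and $\widehat f$ vanishes outside
\[
\{(\xi,s):\xi\in\Omega,\ |s+h(\xi)|\le R^{-1}\},
\]
where $\Omega\subset\{|\xi|<\frac12\}\subset\R^{d-1}$ and $h$ is a $C^2$ function on the unit ball with
\begin{equation}\label{eqn:h}
\nabla h(0)=0,\qquad\|D^2h-I\|\le K^{-2},\qquad|(\nabla h(\xi)-\nabla h(\tilde\xi))''|\le R^{-1/2}\quad(\xi,\tilde\xi\in\Omega).
\end{equation}

Indeed, near any of its points, $S$ is in suitable affine coordinates the graph of $-h_0$, where $h_0(0)=0$, $\nabla h_0(0)=0$ and $D^2h_0(0)=I$. After a further linear change it is the graph of $-h$ with $h=\rho^{-2}h_0(\rho\,\cdot)$, and the first two conditions in \eqref{eqn:h} hold for small $\rho$. By compactness, $O_K(1)$ of the patches $\{|\xi|<\frac14\}$ cover $S$. We cut $\widehat f$ accordingly with indicator functions and treat each piece in its own coordinates. This changes angles and the numbers $\delta(\cdot)$ by factors $O_K(1)$.

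By \eqref{eqn:support}, on the support of $\widehat f$ we now have $|s+h(\xi)|\les_KR^{-1}$, and $(\nabla h(\xi),1)$ lies within $O_K(R^{-1/2})$ of an $m$-dimensional subspace, which we still call $V$. So $\nabla h(\xi)$ lies within $O_K(R^{-1/2})$ of the affine $(m-1)$-plane $\{u:(u,1)\in V\}$. A rotation in $\xi$ makes this plane parallel to $\R^{m-1}\times\{0\}$. Finally, we absorb the constants by decreasing $R$ by a factor $O_K(1)$ to a power of $K^2$. This multiplies $\cD$ by at most $O_K(1)$.

\subsection{Caps and parabolic scaling}
For $L=1,K,\dots,K^J$, divide $[-\frac12,\frac12)^{d-1}$ into half-open cubes of side $L^{-1}$. A \emph{cap} is such a cube $\tau$ that meets $\Omega$. We write $L_\tau=L$ and fix a point $c_\tau\in\tau\cap\Omega$. The caps form a tree under inclusion, with root $\tau_0$. We write $\sigma\prec\tau$ if $\sigma$ is a child of $\tau$. The letter $\theta$ is reserved for leaves, so $L_\theta=R^{1/2}$. Define $f_\tau$ by $\widehat{f_\tau}=1_{\tau\times\R}\widehat f$. Then $f_\tau=\sum_{\sigma\prec\tau}f_\sigma$, and the sum is orthogonal.

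For caps $\sigma\subset\tau$ and $(\bar x,t)\in\R^{d-1}\times\R$, put
\[
A_\tau(\bar x,t)=\big(L_\tau\bar x+L_\tau^2t\,\nabla h(c_\tau),\,L_\tau^2t\big),\qquad
u_{\tau,\sigma}=L_\tau\big(\nabla h(c_\sigma)-\nabla h(c_\tau)\big).
\]
Direct computation and \eqref{eqn:h} give
\begin{gather}
A_\tau^{-1}A_\sigma(\bar x,t)=(r\bar x+r^2t\,u_{\tau,\sigma},\,r^2t),\qquad r=L_\sigma/L_\tau,\label{eqn:comp}\\
u_{\tau,\sigma}=L_\tau(c_\sigma-c_\tau)+O(K^{-2}),\qquad|u_{\tau,\sigma}|\les1,\qquad|u_{\tau,\sigma}''|\le L_\tau R^{-1/2}.\label{eqn:u}
\end{gather}
By Taylor's formula at $c_\tau$, after a modulation depending only on $\tau$, the function $f_\sigma\circ A_\tau$ has Fourier support in
\begin{equation}\label{eqn:parab}
\big\{(\eta,s):\eta\in L_\tau(\sigma-c_\tau),\ \big|s+\tfrac12|\eta|^2\big|\les K^{-2}+L_\tau^2R^{-1}\big\}.
\end{equation}

Let $C_d$ be a large dimensional constant. Call a family $\cC$ of children of $\tau$ \emph{$k$-flat} if the points $u_{\tau,\sigma}$, $\sigma\in\cC$, lie within $C_dK^{-1}$ of an affine $(k-1)$-plane. If $\tau$ is not a leaf, then $L_\tau R^{-1/2}\le K^{-1}$. So by \eqref{eqn:u}, the family of all its children is $m$-flat.

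\subsection{Local norms}
Fix a function $\phi$ on $\R^d$ with $\phi(z)\sim(1+|z|)^{-d-1}$ and with $\widehat\phi$ supported in the unit ball. For example, convolve $(1+|z|)^{-d-1}$ with $|\psi|^2$, where $\widehat\psi$ is a smooth bump of small support. Define
\[
N_{\tau,p}\,g(x)=\big\|\phi(z)\,g(x+K^2A_\tau z)\big\|_{L^p(dz)},\qquad
\omega_\tau=\frac{1_{A_\tau(K^2U)}}{|A_\tau(K^2U)|}.
\]
For $\sigma\subset\tau$ and $g=f_\sigma$, the function inside the norm has Fourier support of diameter $O(K^2)$, by \eqref{eqn:parab}. Bernstein's inequality gives the first of the following bounds, and its case $\tilde p=2$ gives the second by Fubini's theorem:
\begin{equation}\label{eqn:bern}
N_{\tau,p}f_\sigma\les_KN_{\tau,\tilde p}f_\sigma,\qquad
\int(N_{\theta,p}f_\theta)^2\les_K\|f_\theta\|_{L^2}^2\qquad(2\le\tilde p\le p\le\infty).
\end{equation}

The constants in the next lemma do not depend on $K$, which allows us to iterate it.

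\begin{lemma}\label{lem:step}
Let $\tau$ be a cap that is not a leaf, let $1\le k\le m$, and put $p=p_k$.
\begin{enumerate}
\item[(a)] If $\cC$ is a $k$-flat family of children of $\tau$, then at every point
\[
\Big(N_{\tau,p}\sum_{\sigma\in\cC}f_\sigma\Big)^2\les K^\eps\sum_{\sigma\in\cC}(N_{\tau,p}f_\sigma)^2.
\]
\item[(b)] If $\sigma\prec\tau$ and $w\ge0$, then
\[
\int(N_{\tau,p}f_\sigma)^2\,w^{\frac2{k+1}}\les\int(N_{\sigma,p}f_\sigma)^2\,(w*\omega_\sigma)^{\frac2{k+1}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the usual reduction to a cylinder; compare \cite[Lemma 9.3]{Guth18}. Fix $x$ and let $g_\sigma(z)=\phi(K^{-2}z)f_\sigma(x+A_\tau z)$. We must show that $\|\sum g_\sigma\|_{L^p}^2\les K^\eps\sum\|g_\sigma\|_{L^p}^2$. By \eqref{eqn:parab}, after a common modulation, $\widehat{g_\sigma}$ is supported within $O(K^{-2})$ of the part of the paraboloid over $L_\tau(\sigma-c_\tau)$. These cubes are disjoint, have side $K^{-1}$, and by \eqref{eqn:u} lie within $O(K^{-1})$ of a $(k-1)$-plane. If $k=1$, there are $O(1)$ of them and we are done.

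If $k\ge2$, an affine symmetry of the paraboloid moves the plane to $\R^{k-1}\times\{0\}$. The last $d-k$ coordinates of $\eta$ are then $O(K^{-1})$, so they contribute $O(K^{-2})$ to $|\eta|^2$. Thus, if we freeze the corresponding $d-k$ coordinates of $z$, Theorem \ref{thm:BD} applies in the other $k$ variables. Integrate in the frozen variables, using Minkowski's inequality in $L^{p/2}$.

(b) Replace $x$ by $x+K^2A_\sigma y$ in the integral on the left and average over $y\in U$. Since $\frac2p+\frac2{k+1}=1$, H\"older's inequality in $y$ reduces the claim to
\begin{equation}\label{eqn:nest}
\big\|N_{\tau,p}f_\sigma(x+K^2A_\sigma y)\big\|_{L^p(U,dy)}\les N_{\sigma,p}f_\sigma(x).
\end{equation}
Put $F(y)=f_\sigma(x+K^2A_\sigma y)$ and $M=A_\sigma^{-1}A_\tau$. Then \eqref{eqn:nest} says that
\[
\|\phi(z)F(y+Mz)\|_{L^p(U\times\R^d,\,dy\,dz)}\les\|\phi F\|_{L^p}.
\]
By \eqref{eqn:comp}, $\|M\|\les K^{-1}$ and $\det M=K^{-d-1}$. For $y\in U$ we therefore have $1+|y+Mz|\les1+|z|/K$, and so
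\[
\phi(z)\les\phi(y+Mz)\big(\phi(z)+K^{-d-1}\big).
\]
Change variables from $(y,z)$ to $(y+Mz,z)$. When $y+Mz$ is fixed, $z$ ranges over a set of measure $K^{d+1}$. On such a set, $\phi+K^{-d-1}$ has $L^p$ norm $O(1)$. This proves \eqref{eqn:nest}, also for $p=\infty$.
\end{proof}

\begin{prop}\label{prop:tubes}
If $\sigma\prec\tau$ and $w\ge0$, then
\[
\int(N_{\tau,p_m}f_\sigma)^2\,w^{\frac2{m+1}}\les_KR^\eps\max_{\theta\subset\sigma}\|w*\omega_\theta\|_{L^\infty}^{\frac2{m+1}}\,\|f_\sigma\|_{L^2}^2.
\]
\end{prop}

\begin{proof}
Use Lemma \ref{lem:step} with $k=m$. Apply (b) once, and then (a) and (b) alternately, each time to the family of all children, until the leaves are reached. For large $K$, each generation costs at most $K^{2\eps}$, and $K^{2\eps J}=R^\eps$. So the left side is at most
\[
R^\eps\sum_{\theta\subset\sigma}\int(N_{\theta,p_m}f_\theta)^2\,(w*\omega_\sigma*\cdots*\omega_\theta)^{\frac2{m+1}},
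\]
where the convolution runs over the chain of caps from $\sigma$ to $\theta$. Each factor $\omega$ is a probability density, so the convolution is at most $\|w*\omega_\theta\|_{L^\infty}$. Now use \eqref{eqn:bern} and orthogonality.
\end{proof}

\section{A plane for each lattice point}\label{sec:planes}

\begin{lemma}\label{lem:planes}
Let $Z\subset\Z^m$ be finite and let $a_z\ge0$ for $z\in Z$. There are unit vectors $n_z\in\R^m$ such that, for every line $\ell$ with unit direction $v$ and every $\rho\ge1$,
\[
\sum_{z\in Z:\ \operatorname{dist}(z,\ell)\le\rho}a_z\,(n_z\cdot v)^2\les\rho^{m-1}\Big(\sum_{z\in Z}a_z^m\Big)^{1/m}.
\]
\end{lemma}

\begin{proof}
We may assume that every $a_z$ is positive. Let $B\subset\R^m$ be the closed ball centered at $0$ with volume $\sum a_z^m$. Its radius is $s\sim(\sum a_z^m)^{1/m}$. We shall construct an $s$-Lipschitz convex function whose gradient jumps by $\ges a_z$ at each $z$.

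For $b\in\R^Z$, put
\[
\Psi_b(y)=\max_{z\in Z}(z\cdot y-b_z),\qquad F(b)=\int_B\Psi_b+\sum_za_z^mb_z.
\]
Adding the same constant to all the $b_z$ does not change $F$. If $\min_zb_z=0$, then $\Psi_b$ dominates a linear function, so $F(b)\ge\sum a_z^mb_z$. Hence $F$ has a minimizer $b$. Let $P_z=\{y\in B:\Psi_b(y)=z\cdot y-b_z\}$. These sets overlap only in null sets, so dominated convergence gives $0=\partial F/\partial b_z=a_z^m-|P_z|$. In particular, $P_z$ contains two points $y_1,y_2$ with $|y_1-y_2|\ges a_z$.

The function $\Phi(x)=\max_{y\in B}(x\cdot y-\Psi_b(y))$ is convex and $s$-Lipschitz. For $x=z$, the maximum equals $b_z$ and is attained at every $y\in P_z$. So for $y\in P_z$ and almost every $x$,
\begin{equation}\label{eqn:mono}
x\cdot\nabla\Phi(z+x)\ge\Phi(z+x)-\Phi(z)\ge x\cdot y.
\end{equation}
Fix a smooth, radially non-increasing function $\chi\ge0$ supported in $\{|x|<\frac12\}$ with $\chi(0)=1$. The matrix $H_z=D^2(\Phi*\chi)(z)$ is positive semidefinite. By \eqref{eqn:mono} and the symmetry of $\chi$,
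\begin{align*}
\operatorname{tr}H_z=\int x\cdot\nabla\Phi(z+x)\frac{|\nabla\chi(x)|}{|x|}\,dx
&\ge\int\max(x\cdot y_1,x\cdot y_2)\frac{|\nabla\chi(x)|}{|x|}\,dx\\
&=\frac12\int|x\cdot(y_1-y_2)|\frac{|\nabla\chi(x)|}{|x|}\,dx\ges a_z.
\end{align*}
Let $n_z$ be a unit eigenvector for the largest eigenvalue of $H_z$. Then
\[
a_z(n_z\cdot v)^2\les v\cdot H_zv=\int\chi(z-x)\,d(\partial_v^2\Phi)(x),
\]
where $\partial_v^2\Phi$ is a non-negative measure. The functions $\chi(z-\cdot)$ have disjoint supports. So the sum in the lemma is bounded by a constant times the mass that $\partial_v^2\Phi$ gives to the cylinder of radius $\rho+1$ about $\ell$. Along each line parallel to $v$, the derivative $\partial_v\Phi$ is non-decreasing and takes values in $[-s,s]$. That mass is therefore $O(\rho^{m-1}s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:proof}
Throughout this section, $p=p_{m-1}$, so that $\frac2p+\frac2m=1$. For each cap $\tau$, define
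\[
\mu_\tau=1_Y*\omega_{\tau_0}*\cdots*\omega_\tau,\qquad I(\tau)=\int(N_{\tau,p}f_\tau)^2\,\mu_\tau^{\frac2m},
\]
where the convolution runs over the chain of caps from $\tau_0$ to $\tau$. By H\"older's inequality, and because $\phi\ges1$ on $U$,
\begin{equation}\label{eqn:start}
\int_Y|f|^2=\int(1_Y|f|^2)*\omega_{\tau_0}\les I(\tau_0).
\end{equation}

The box $A_\tau(\rho U)$ has volume $\rho^dL_\tau^{d+1}$ and is covered by $O(L_\tau)$ cubes of side $\rho L_\tau$. So $1_Y$ has mean $O(\delta(\rho L_\tau))$ on each translate of this box. Since $\mu_\tau$ is an average of translates of $1_Y$, and also of translates of $1_Y*\omega_\tau$, we get
\begin{equation}\label{eqn:mu}
\frac1{|A_\tau(\rho U)|}\int_{x+A_\tau(\rho U)}\mu_\tau\les\delta(\rho L_\tau),\qquad
\|\mu_\tau\|_{L^\infty}\les\delta(K^2L_\tau)\le\delta(L_\tau).
\end{equation}
Taking $L=R^{1/2}$ in the definition of $\cD$ shows that $\delta(R^{1/2})^{m+1}\le\cD$. Hence, by \eqref{eqn:bern} and \eqref{eqn:mu}, every leaf satisfies
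\begin{equation}\label{eqn:leaf}
I(\theta)\les_K\cD^{\frac2{m(m+1)}}\|f_\theta\|_{L^2}^2.
\end{equation}

Now fix a cap $\tau$ that is not a leaf, and write $L=L_\tau$ and $r=R^{1/2}/L$. We shall bound $I(\tau)$ in terms of the children of $\tau$.

Tile $\R^d$ by the cells $Q_z=rA_\tau(z+U)$, where $z=(z',z'',z_d)\in\Z^d$, and let $a_z$ be the mean of $\mu_\tau$ on $Q_z$. Partition $\Z^d$ into \emph{blocks} $\Lambda$ that are translates of $\{1,\dots,r\}^{m-1}\times\{0\}^{d-m}\times\{1,\dots,r\}$. The cells of one block lie in a translate of $A_\tau(r^2U)$, which has the volume of $r^d$ cells. By \eqref{eqn:mu}, we have $a_z\les\delta(R^{1/2})$ and $\sum_{z\in\Lambda}a_z\les r^d\delta(R/L)$. Therefore
\begin{equation}\label{eqn:block}
\sum_{z\in\Lambda}a_z^m\les r^d\,\delta(R/L)\,\delta(R^{1/2})^{m-1}.
\end{equation}
Identify each block with a subset of $\Z^m$ through $z\mapsto(z',z_d)$, and apply Lemma \ref{lem:planes} to it. This gives a unit vector $n_z\in\R^m$ for every $z\in\Z^d$.

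We call a child $\sigma$ of $\tau$ \emph{broad} at $x\in Q_z$ if
\[
|n_z\cdot(u_{\tau,\theta}',1)|>K^{-1}\qquad\text{for every leaf }\theta\subset\sigma,
\]
and \emph{narrow} at $x$ otherwise. Let $E_\sigma$ be the set of points at which $\sigma$ is broad. It is a union of cells.

\subsection{Broad case}
Let $\sigma\prec\tau$. We claim that
\begin{equation}\label{eqn:broad}
\int_{E_\sigma}(N_{\tau,p}f_\sigma)^2\,\mu_\tau^{\frac2m}\les_KR^\eps\,\cD^{\frac2{m(m+1)}}\|f_\sigma\|_{L^2}^2.
\end{equation}
Since $p_m<p$, \eqref{eqn:bern} lets us replace $p$ by $p_m$. By Proposition \ref{prop:tubes} with $w=\mu_\tau^{1+1/m}1_{E_\sigma}$, it then suffices to show that $w$ has mean $O_K(\cD^{1/m})$ on every tube $T=x+A_\theta(K^2U)$ with $\theta\subset\sigma$.

Put $u=u_{\tau,\theta}$ and $v=(u',1)$. By \eqref{eqn:comp}, the set $(rA_\tau)^{-1}T$ is a translate of
\[
\{K^2(\bar x+rtu,\,rt):(\bar x,t)\in U\}.
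\]
Thus $T$ has the volume of $K^{2d}r$ cells. By \eqref{eqn:u}, we have $|u|\les1$ and $|u''|\le r^{-1}$. So the indices $z$ of the cells meeting $T$ lie in $O_K(1)$ blocks, and the points $(z',z_d)$ lie within $O(K^2)$ of a line with direction $v$. If $Q_z\subset E_\sigma$, then $K^2(n_z\cdot v)^2>1$. Lemma \ref{lem:planes} and \eqref{eqn:block} now give
\[
\frac1{|T|}\int_{T\cap E_\sigma}\mu_\tau\le\frac{K^2}r\sum_{z:\,Q_z\cap T\ne\emptyset}a_z(n_z\cdot v)^2
\les_K\Big(r^{d-m}\,\delta(R/L)\,\delta(R^{1/2})^{m-1}\Big)^{\frac1m}.
\]
The remaining factor $\mu_\tau^{1/m}$ of $w$ is $O(\delta(L)^{1/m})$ by \eqref{eqn:mu}. Since $r^2=R/L^2$, the mean of $w$ on $T$ is $O_K(\cD^{1/m})$. This proves \eqref{eqn:broad}.

\subsection{Narrow case}
The children that are narrow at a given point $x\in Q_z$ form an $(m-1)$-flat family. Indeed, \eqref{eqn:u} shows that $|u_{\tau,\theta}-u_{\tau,\sigma}|\les K^{-1}$ for $\theta\subset\sigma$. So each narrow child satisfies
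\[
|n_z\cdot(u_{\tau,\sigma}',1)|\les K^{-1},\qquad|u_{\tau,\sigma}''|\le K^{-1}.
\]
Suppose that there is at least one. Since $|u_{\tau,\sigma}|\les1$ and $K$ is large, the first $m-1$ coordinates of $n_z$ form a vector of length $\ges1$. Hence all these points $u_{\tau,\sigma}$ lie within $O(K^{-1})$ of the affine $(m-2)$-plane $\{u:n_z\cdot(u',1)=0,\ u''=0\}$.

At each point, apply Lemma \ref{lem:step}(a) with $k=m-1$ to the narrow children, and the triangle and Cauchy--Schwarz inequalities to the broad ones. This gives
\[
(N_{\tau,p}f_\tau)^2\les K^\eps\sum_{\sigma\prec\tau}(N_{\tau,p}f_\sigma)^2+K^{d-1}\sum_{\sigma\prec\tau}1_{E_\sigma}(N_{\tau,p}f_\sigma)^2.
\]
Integrate against $\mu_\tau^{2/m}$. For the first sum, use Lemma \ref{lem:step}(b) with $k=m-1$ and $w=\mu_\tau$, noting that $\mu_\tau*\omega_\sigma=\mu_\sigma$. For the second sum, use \eqref{eqn:broad}. For large $K$ we obtain
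\[
I(\tau)\le K^{2\eps}\sum_{\sigma\prec\tau}I(\sigma)+O_K(1)\,R^\eps\,\cD^{\frac2{m(m+1)}}\|f_\tau\|_{L^2}^2.
\]

Finally, iterate this inequality from the root to the leaves. In each generation, the numbers $\|f_\tau\|_{L^2}^2$ add up to $\|f\|_{L^2}^2$. Together with \eqref{eqn:start} and \eqref{eqn:leaf}, this yields
\[
\|f\|_{L^2(Y)}^2\les_K(J+1)K^{2\eps J}R^\eps\,\cD^{\frac2{m(m+1)}}\|f\|_{L^2}^2
\les_KR^{3\eps}\,\cD^{\frac2{m(m+1)}}\|f\|_{L^2}^2.
\]
Since $\eps$ is arbitrary and $K$ depends only on $d$ and $\eps$, Theorem \ref{thm:density} follows. \qed

\end{document}
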